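# BIFRACTAL SCALING IN BURGERS' TURBULENCE, UNIFORMLY IN THE DIMENSION

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the randomly forced Burgers equation in the whole of $N$-dimensional space. From a replica Ansatz, expected to become exact at large $N$ and large Reynolds number, Bouchaud, Mézard and Parisi predicted that the $q$-th moment of the velocity difference $u(r)$ scales as $r^{\min(q,1)}$. We prove this law in every dimension. Our upper and lower bounds match for all $q>0$, in both the inertial and the dissipation range, with constants independent of the Reynolds number, the time and the dimension. The scaling therefore survives the three limits taken in any order. We also prove that the replica formula for the full distribution of $u(r)$ is not exact, even as $N\to\infty$. It puts the velocity gradient between shocks at $0.794$ in natural units, whereas a sum rule excludes any value above $0.730$ in that limit.

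## 1 Introduction

Burgers' equation with a large-scale random force is one of the few models of turbulence in which intermittency can be computed. Bouchaud, Mézard and Parisi [1], hereafter BMP, mapped it onto a directed polymer and applied the replica variational method. They found cells of radial flow separated by shocks, the exponents $\zeta(q)=\min(q,1)$, and a closed formula for the distribution of velocity differences. They expected this solution to be exact when both the dimension $N$ and the Reynolds number are infinite.

Much has since been proved in a periodic box. E, Khanin, Mazel and Sinai [2] described the inviscid stationary state on the circle. Boritchev obtained sharp bounds on time-averaged structure functions, first on the circle [3] and then on the $N$-dimensional torus [4], which is the closest earlier result. He allows more general nonlinearities and initial data than we do. However, his upper bounds use maxima over the box, and his lower bounds in [4] use periods during which the force is small everywhere. Neither is available in infinite space, and the constants are not controlled as $N$ grows.

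In infinite space, work has centred on stationary solutions. See [5, 6] for the line, [7] for $N=2,3$, and the recent preprint [8]. We know of no matching bounds on structure functions there, even for $N=1$. At $N=\infty$, Ben Arous and Kivimae [9] have confirmed the replica description of a *periodic* polymer. The Burgers velocity lives at the *end* of the polymer, which their analysis does not cover.

Here we treat the model of BMP itself, in infinite space and uniformly in $N$. Shear invariance bounds the velocity at all times. The same symmetry forces the thermal fluctuations of the polymer to come from rare samples, and we show that these samples have a shock at the end point. This gives the exponents. A third use of the symmetry gives an inequality that the replica distribution violates.

The main text contains the argument, and three technical estimates are proved in the appendices. No replica limit is taken anywhere.

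## 2 From the stirred fluid to a directed polymer: definitions and results

The fluid fills $\mathbb R^N$, is at rest at $t=0$, and obeys

$$\partial_t v+(v\cdot\nabla)v=\nu\nabla^2v-\nabla\phi .\tag{2.1}$$

As in [1], $\phi$ is a centred Gaussian field with

$$\mathbb E\,\phi(x,t)\phi(x',t')=\epsilon\Delta^2N\,\delta(t-t')\,e^{-|x-x'|^2/2N\Delta^2}.\tag{2.2}$$

Set $v_\Delta=(\epsilon\Delta)^{1/3}$ and $Re=v_\Delta\Delta/\nu$. We use units in which $\epsilon=\Delta=1$, so that $\nu=1/Re$, and we assume $\nu\le1$. The longitudinal velocity difference is

$$u(r)=v_1(re_1,t)-v_1(0,t).$$

We write $\|\cdot\|_p$ for the $L^p$ norm over the forcing. **The positive constants $c,C$ never depend on $N$, $\nu$, $t$ or $r$.**

**Result I (scaling).** *There are absolute constants $\nu_0,r_0,t_0>0$ with the following property. For every $q>0$ there are $c_q,C_q>0$ such that, for all $N\ge1$, $\nu\le\nu_0$, $t\ge t_0$ and $0<r\le r_0$,*

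$$c_q\,\frac{r^q}{(r+\nu)^{(q-1)_+}}\ \le\ \mathbb E|u(r)|^q\ \le\ C_q\,\frac{r^q}{(r+\nu)^{(q-1)_+}} .\tag{2.3}$$

In the inertial range $\nu\le r\le r_0$, this is $\zeta(q)=\min(q,1)$. In every dimension there is also a stationary solution obeying (2.3), as shown in Section 5.1.

**Result II (the slope between shocks).** *Let $\mathrm{Ai}$ be the Airy function, and set*

$$a_N=\frac{|\mathrm{Ai}'(0)|}{\mathrm{Ai}(0)}\Big(1+\frac2N\Big)^{1/3}=0.7290\ldots\times\Big(1+\frac2N\Big)^{1/3}.$$

*For each $\alpha>0$ there is $c_\alpha>0$ such that, for all $N\ge1$, $\nu\le1$, $t>0$ and $r>0$,*

$$\mathbb P\big(u(r)\le(a_N+\alpha)\,r\big)\ge c_\alpha .\tag{2.4}$$

Section 4.4 shows that this contradicts the distribution of BMP for every $N\ge7$, and in the limit $N\to\infty$.

To keep all quantities of order one, we put $z=x/\sqrt N$ and $v(x,t)=-\sqrt N\,\nabla h(z,t)$. Derivatives of $h$ are always taken in $z$. With $\kappa=\nu/N$,

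$$dh=\big(\kappa\nabla^2h+\tfrac12|\nabla h|^2\big)dt+dW,\qquad \mathbb E\,dW(z)\,dW(z')=\frac{e^{-|z-z'|^2/2}}{N}\,dt .\tag{2.5}$$

Let $M=D^2h$ be the Hessian, which is minus the velocity gradient. We shall use three scalars:

$$w=M_{11},\qquad \theta=\frac{\operatorname{tr}M}{N},\qquad \Lambda=\max\big(0,\lambda_{\max}(-M)\big).$$

A field written without arguments is evaluated at $z=0$ and time $t$.

Fix $t$, let $s$ run backwards from it, and put $U_s=W(t)-W(t-s)$. A path $X$ collects the energy $\Phi(X)=\int_0^tU(ds,X_s)$. The Hopf–Cole solution of (2.5) is

$$h(z,t)=2\kappa\log\mathbf E\exp\big[\Phi(z+\sqrt{2\kappa}B)/2\kappa\big],\tag{2.6}$$

where $\mathbf E$ averages over a standard Brownian motion $B$.

Brackets $\langle\cdot\rangle$ denote the corresponding Gibbs average for the polymer attached at $z=0$. By Girsanov's theorem, this is the law of the diffusion

$$dX_s=\nabla h(X_s,t-s)\,ds+\sqrt{2\kappa}\,dB_s,\qquad X_0=0 .\tag{2.7}$$

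We write $X'$ for an independent copy in the same sample, and $Y=X-X'$. We set $W=h=0$ at negative times, so the polymer continues beyond $s=t$ as a free Brownian motion.

The field $h$ is statistically homogeneous and isotropic. At fixed $N$ and $\nu$, and on bounded time intervals, $h$ and its space derivatives have moments of all orders. This follows by differentiating (2.6) and bounding negative moments of the partition function by Jensen's inequality. By the Sobolev and Kolmogorov embeddings the same holds for local suprema, so these fields grow more slowly than any power of $|z|$. We use these standard facts only to justify Itô's formula, differentiation under averages, and the vanishing of the mean of a divergence.

## 3 The polymer without the replica trick

### 3.1 Shear invariance and the size of the velocity

In this subsection and in Appendix A, $dW$ may be multiplied by any deterministic time-dependent amplitude with values in $[0,2]$. We need this freedom in Section 3.2.

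For a deterministic path $\psi$, let $H(\psi)$ be the right side of (2.6) with $z$ replaced by $\psi_s$. If $\psi_0=0$, the Cameron–Martin formula gives

$$H(\psi)+\frac12\int_0^t|\dot\psi|^2=h(0,t)+2\kappa\log\Big\langle\exp\frac1{2\kappa}\int_0^t\dot\psi\cdot dX\Big\rangle .\tag{3.1}$$

The left side is therefore convex in $\psi$.

Since the noise is white in time, the shear $U(ds,z)\to U(ds,z+\psi_s)$ preserves its law. Suppose that $\psi=\psi'$ for $S\le s\le t$. Then $H(\psi)$ and $H(\psi')$ have the same conditional mean, given the noise at $s\ge S$. Each is a Lipschitz function of the remaining noise with constant $2\sqrt{S/N}$, because the energy collected by any path during $[0,S]$ has variance at most $4S/N$. Gaussian concentration gives

$$\|H(\psi)-H(\psi')\|_p\le C\sqrt{pS/N},\qquad p\ge1 .\tag{3.2}$$

Shear and concentration were combined by Méjane [10] to bound the wandering of a polymer, and in [5] to prove straightness of minimizers. Here convexity lets us sum over all time scales at once.

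Fix $z$ and $S>0$. Let $S_j=2^jS$ and $\psi^j_s=z\min(s/S_j,1)$, and let $j_*\ge0$ be the first index with $S_{j_*}\ge t$. Write

$$\psi^0=\sum_{j=0}^{j_*}\varphi^j,\qquad \varphi^j=\psi^j-\psi^{j+1}\ \ (j<j_*),\qquad\varphi^{j_*}=\psi^{j_*}.$$

Each $\varphi^j$ vanishes for $2S_j\le s\le t$, and $\int|\dot\varphi^j|^2\le|z|^2/S_j$. Take weights $\pi_j\propto2^{-3j/4}$ with sum one. Convexity gives

$$H(\psi^0)-H(0)\le\sum_j\pi_j\big[H(\varphi^j/\pi_j)-H(0)\big]+\sum_j\frac{|z|^2}{2\pi_jS_j}.$$

Apply (3.2) to each bracket, and also to $H(z)-H(\psi^0)$. Both series are geometric with ratio $2^{-1/4}$, so

$$\|(h(z,t)-h(0,t))_+\|_p\le C\big(\sqrt{pS/N}+|z|^2/S\big).$$

Homogeneity gives the same bound for the negative part. Optimizing over $S$, we obtain for all $t$

$$\|h(z,t)-h(0,t)\|_p\le C\,(p|z|^2/N)^{1/3}.\tag{3.3}$$

To pass from increments to gradients we need a one-sided bound of the Oleinik–Kruzhkov type. It is proved in Appendix A:

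$$\|\Lambda\|_p\le C(1+p/N)^{1/3}.\tag{3.4}$$

For a unit vector $e$, Taylor's formula gives

$$e\cdot\nabla h(0)\le h(e)-h(0)+\int_0^1\Lambda(\tau e)\,d\tau .$$

There is a set of at most $5^N$ unit vectors on which the maximum of $e\cdot\nabla h$ is at least $|\nabla h|/2$. For $p\ge N$, taking this maximum costs a factor $5^{N/p}\le5$ in $L^p$. Smaller $p$ follow by monotonicity, so

$$\|\nabla h\|_p\le C(1+p/N)^{1/3}.\tag{3.5}$$

By isotropy, $v_1$ has the law of $\sqrt N n_1|\nabla h|$, where $n$ is an independent uniform unit vector. Since $\|\sqrt Nn_1\|_p\le C\sqrt{\min(p,N)}$,

$$\|v_1\|_p\le C\sqrt p .\tag{3.6}$$

### 3.2 Thermal fluctuations come from rare samples

Take $\psi_{s'}=a\min(s',s)$ in (3.1), with $a\in\mathbb R^N$, and average. This gives the identity of Schulz, Villain, Brézin and Orland [11]:

$$\mathbb E\log\langle e^{a\cdot X_s}\rangle=\kappa s|a|^2 .$$

Let $\Sigma_s$ be the thermal covariance matrix of $X_s$, and let $V_s=\operatorname{tr}\Sigma_s$. At second order in $a$ we get $\mathbb E\Sigma_s=2\kappa s\,\mathrm{Id}$. At fourth order we get

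$$\mathbb E\big\langle|X_s-\langle X_s\rangle|^4\big\rangle=\mathbb E\big(V_s^2+2\operatorname{tr}\Sigma_s^2\big).$$

For the separation of two copies, these identities become

$$\mathbb E\langle Y_s^iY_s^j\rangle=\frac{4\nu s}{N}\delta_{ij},\qquad \mathbb E\langle|Y_s|^4\rangle=\mathbb E\big(4V_s^2+8\operatorname{tr}\Sigma_s^2\big)\le12\,\mathbb EV_s^2 .\tag{3.7}$$

We now compare (3.7) with the energy that the polymer can collect. Take $L\le t$, multiply the noise in $0\le s\le L$ by $A\in[0,2]$, and call the resulting height $h_A$.

By (2.5) and (3.5), the mean height grows at the rate $\frac12\mathbb E|\nabla h|^2\in[0,C_0]$, where $C_0$ is an absolute constant. Hence $\mathbb Eh_2-\mathbb Eh_1\le C_0L$. As $h_A$ is convex in $A$, the derivative of $\mathbb Eh_A$ at $A=1$ obeys the same bound. Computing that derivative by Gaussian integration by parts, we find

$$\frac1{2\nu}\int_0^L\mathbb E\big\langle1-e^{-|Y_s|^2/2}\big\rangle\,ds\le C_0L .\tag{3.8}$$

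Insert $1-e^{-y}\ge y-y^2/2$ and use (3.7):

$$\frac{L^2}2-\frac3{4\nu}\int_0^L\mathbb EV_s^2\,ds\le C_0L .$$

We fix $L=t_0=2C_0+2$. Then for every $t\ge t_0$ there is an $s\le L$ with

$$\mathbb EV_s^2\ge\nu ,\qquad\text{although}\qquad \mathbb EV_s=2\nu s .\tag{3.9}$$

At small $\nu$ the second moment is much larger than the square of the first. This is a rigorous form of the rare, nearly degenerate states discussed by Fisher and Huse [12].

### 3.3 From the inside of the polymer to its end point

Equation (3.9) concerns an interior point of the polymer. To transfer it to the end point we need a measure of the local size of the fields. Let $\ell(y)=\log(e+y)$, and define

$$K_s=1+\sup_z\frac{|\nabla h(z,t-s)|+\sum_{j=1}^4|D^jU_s(z)|_{\rm op}}{\ell(|z|)},\qquad K^2=K_0^2+K_{2L}^2+\int_0^{2L}K_s^2\,ds .$$

Here $|\cdot|_{\rm op}$ is the largest value of a multilinear form on unit vectors. The variable $K$ is invariant under rotations. Moving the origin by a distance at most one changes it by a factor at most two.

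Appendices B and C prove that, for all $t\ge0$,

$$\|K\|_p\le C\sqrt p,\tag{3.10}$$

$$\nu\theta\le CK^5,\tag{3.11}$$

$$V_s\le\nu\,e^{CK^{3/2}}(1+\theta_+)\qquad(s\le L).\tag{3.12}$$

The last two inequalities hold sample by sample. By (3.10), the weight $\Gamma_a=\exp(aK^{3/2})$ has all its moments bounded, for every fixed $a\ge0$.

## 4 Statistics of the velocity differences

### 4.1 Qualitative picture

Along a line, the longitudinal velocity is of order one by (3.6), and can rise only with a slope of order one by (3.4). Its total variation per unit length is therefore of order one. It can fall steeply, but by (3.11) with a slope at most of order $1/\nu$. These facts give the upper bounds.

For the lower bounds we must show that steep falls occur. By (3.9), two copies of the polymer separate macroscopically in a fraction of order $\nu$ of the samples. By (3.12), they can do so only if the compression at their common end is of order $1/\nu$. Shocks of width $\nu$ thus cross the line at a rate of order one. We now make this precise.

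### 4.2 Upper bounds

Write $w(x)=-\partial_xv_1(xe_1,t)$ for the value of $w$ at $z=xe_1/\sqrt N$, and let $I=\int_0^2|w(x)|dx$. Since $|w|=w+2w_-$ and $w_-\le\Lambda$,

$$I\le|v_1(0)|+|v_1(2e_1)|+2\int_0^2\Lambda\,dx .$$

All moments of $I$ are therefore bounded. For $q\ge1$ and $r\le1$, homogeneity and the classical total variation argument [13] give

$$\mathbb E|u(r)|^q=\mathbb E\int_0^1\Big|\int_x^{x+r}w\Big|^qdx\le r\,\mathbb EI^q\le C_qr .\tag{4.1}$$

Averaging the origin over the same segment also gives

$$\mathbb E\,\Gamma_a|w|\le\mathbb E\,\Gamma_{3a}I\le C_a .$$

Both $K$ and $\theta$ are rotation invariant, so inside an average one factor $\theta$ may be replaced by $w$. With (3.11), this yields for $q\ge1$

$$\mathbb E\,\Gamma_a\theta_+^q=\mathbb E\big[\Gamma_a\theta_+^{q-1}\mathbf 1_{\theta>0}\,w\big]\le C_{a,q}\,\nu^{1-q}.\tag{4.2}$$

By isotropy, $w$ has the law of $n\cdot Mn$. Diagonalize $M$ and use $\|n_1^2\|_q\le C_q/N$. The $L^q$ norm of $n\cdot Mn$ over $n$ is then at most $C_q/N$ times the sum of the absolute values of the eigenvalues. That sum is at most $N(\theta_++2\Lambda)$. Therefore

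$$\mathbb E|w|^q\le C_q\nu^{1-q},\qquad \mathbb E|u(r)|^q\le C_qr^q\nu^{1-q}.\tag{4.3}$$

Equations (4.1) and (4.3) prove the upper bound in (2.3) for $q\ge1$. Jensen's inequality gives it for $q<1$.

### 4.3 Lower bounds

*The mean square compression.* Combine (3.9), (3.12), the Cauchy–Schwarz inequality and (4.2). For a fixed $a$,

$$\nu\le\nu^2\,\mathbb E\,\Gamma_a(1+\theta_+)^2\le\nu^2\,\|\Gamma_a(1+\theta_+)\|_2\,\|1+\theta_+\|_2\le C\nu^{3/2}\big(1+\|\theta\|_2\big).$$

If $\nu_0$ is small enough, it follows that

$$\mathbb E\theta^2\ge c/\nu .\tag{4.4}$$

*The scale on which it lives.* We must exclude that (4.4) comes from structures much thinner than a viscous shock. Equation (2.5) gives

$$N\theta(t)=\int_0^te^{\kappa(t-t')\nabla^2}\big[\nabla\cdot(M\nabla h)(t')\,dt'+\nabla^2dW(t')\big].$$

We have $|M|_{\rm op}\le N(\theta_++2\Lambda)$ and $|\nabla h|\le K$. By (4.2), $\|M\nabla h\|_2\le CN\nu^{-1/2}$ at all times.

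Let $\theta_>$ be the part of the homogeneous field $\theta$ with wave vectors $|k|>R/\kappa$. For these wave vectors,

$$|k|e^{-\kappa\tau|k|^2}\le(\kappa\tau)^{-1/2}e^{-\tau R^2/2\kappa},$$

and the right side has integral $\sqrt{2\pi}/R$ over $\tau>0$. The nonlinear term thus contributes at most $C/(R\sqrt\nu)$ to $\|\theta_>\|_2$.

The noise $\nabla^2dW$ has variance $(N+2)\,dt$. It contributes a variance at most $(N+2)\kappa/(2N^2R^2)$ to $\theta_>$. Altogether,

$$\|\theta_>\|_2\le \frac{C}{R\sqrt\nu}.$$

Let $\sigma$ be the spectral measure of $\theta$. By (4.4), we can fix an absolute constant $R$ such that

$$\sigma\big(|k|\le RN/\nu\big)\ge c/\nu .\tag{4.5}$$

*The dissipation range.* Since the flow is potential,

$$\mathbb Eu(r)^2=\int\frac{N^3k_1^2}{|k|^4}\;4\sin^2\Big(\frac{k_1r}{2\sqrt N}\Big)\,d\sigma(k).$$

The measure $\sigma$ is isotropic. Over directions, the variable $y=Nk_1^2/|k|^2$ has second moment at least $1$ and third moment at most $15$. The angular average of $y^2\mathbf 1_{y\le30}$ is therefore at least $1/2$.

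Let $r\le r_1=\nu/2R$. If $y\le30$ and $|k|\le RN/\nu$, the argument of the sine is at most $\pi/2$ in modulus. The integrand is then at least $4r^2y^2/\pi^2$, and (4.5) gives

$$\mathbb Eu(r)^2\ge c\,r^2/\nu\qquad(r\le r_1).\tag{4.6}$$

*The inertial range.* Let $P(r)=\int_0^rw_+\,dx$. By (3.4), $\|u(r)+P(r)\|_2\le Cr$.

Cut $[0,r]$ into $j=\lceil r/r_1\rceil$ equal parts. The square of a sum of nonnegative terms is at least the sum of their squares, so

$$\|P(r)\|_2\ge\sqrt j\,\|P(r/j)\|_2\ge\big(c\nu^{-1/2}-C\big)\frac r{\sqrt j}.$$

Now $j\nu\le\nu+2Rr$. For small enough $\nu_0$ and $r_0$, we conclude that

$$\|u(r)\|_2\ge\frac{c\,r}{\sqrt{r+\nu}} .\tag{4.7}$$

*The other moments.* The ratio of $\mathbb E|u|^q$ to $r^q(r+\nu)^{1-q}$ is log-convex in $q$. It is bounded above for each $q\ge1$, and bounded below at $q=2$. Hölder's inequality then bounds it below for each $q\ge1$.

Finally, $\mathbb Eu=0$ gives $\mathbb Eu_+=\frac12\mathbb E|u|\ge cr$, while (3.4) gives $\mathbb Eu_+^2\le Cr^2$. By Hölder's inequality, $\mathbb Eu_+^q\ge c_qr^q$ for $0<q<1$. This completes the proof of Result I.

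### 4.4 A sum rule that the replica solution violates

Let $\chi(s)$ be smooth and compactly supported, with $\chi(0)=1$. Move the end of the polymer to $ye_1$ by the deformation $X\to X+y\chi e_1$. The Cameron–Martin formula gives

$$h(ye_1)-h(0)=2\kappa\log\Big\langle\exp\frac1{2\kappa}\Big[\Phi(X+y\chi e_1)-\Phi(X)-y\!\int\!\dot\chi\,dX^1-\frac{y^2}2\!\int\!\dot\chi^2\Big]\Big\rangle .$$

Differentiate twice at $y=0$ and drop the thermal variance, which is nonnegative:

$$-w\le\eta,\qquad \eta=\int\dot\chi^2ds-\Big\langle\int\chi^2\,\partial_1^2U(ds,X_s)\Big\rangle .\tag{4.8}$$

Gaussian integration by parts gives the mean of $\eta$:

$$\mathbb E\eta=\int\dot\chi^2ds+\frac1{2\nu}\int_0^t\chi^2\,\mathbb E\Big\langle1-\big(1-(Y_s^1)^2\big)e^{-|Y_s|^2/2}\Big\rangle ds .$$

The quantity in brackets is at most $|Y_s|^2/2+(Y^1_s)^2$, whose average is known exactly from (3.7). The viscosity cancels, leaving

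$$\mathbb E\eta\le\int_0^\infty\Big[\dot\chi^2+\Big(1+\frac2N\Big)s\,\chi^2\Big]ds .\tag{4.9}$$

Take $\chi(s)=\chi_0\big((1+2/N)^{1/3}s\big)$. For $\chi_0=\mathrm{Ai}/\mathrm{Ai}(0)$, the equation $\ddot\chi_0=s\chi_0$ and an integration by parts show that the right side equals $a_N$. We truncate $\chi_0$ smoothly, independently of $N$, so that $\mathbb E\eta\le a_N+\alpha/2$. Appendix C shows that $\|\eta\|_2\le C_\alpha$.

Let $\bar\eta$ be the average of $\eta$ as the end point runs over the segment that defines $u(r)$. By (4.8), $u(r)\le r\bar\eta$. Moreover,

$$\frac\alpha2\le\mathbb E(a_N+\alpha-\bar\eta)_+\le C_\alpha\,\mathbb P(\bar\eta\le a_N+\alpha)^{1/2}.$$

This proves Result II.

We can now compare with the distribution in Eq. (4.7) of [1]. It has an atom at $u=2\nu r/\delta$, where $\delta\simeq2^{4/3}\Delta^2/Re$ at large $Re$. In our units the atom lies at

$$u=2^{-1/3}r=0.7937\ldots\times r ,$$

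and its weight tends to one as $r\to0$.

For $N\ge7$ we have $a_N\le a_7=0.7927\ldots$ Choose $\alpha$ with $a_7+\alpha<2^{-1/3}$, and consider the closed half-line $u\le(a_7+\alpha)r$. The replica distribution gives it a mass that vanishes with $r$. The true distribution gives it a mass of at least $c_\alpha$, and so does any weak limit of true distributions.

Hence, at any small fixed $r$, the law of $u(r)$ does not converge to that of BMP along any sequence with $N\ge7$ and $Re\to\infty$, whatever the behaviour of $t$. This includes $N\to\infty$.

## 5 Discussion

### 5.1 The stationary state

Fix $N$ and $\nu$. By (3.4), (3.5) and (4.2), all moments of $\nabla h$ and $M$ are bounded uniformly in time. Equation (2.5) then shows that increments of $h$ over a time $\tau\le1$ are $O(\tau^{1/2})$ in every $L^p$. Comparing $\nabla h$ with difference quotients of step $\tau^{1/4}$, we see that its time increments are $O(\tau^{1/4})$.

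By Kolmogorov's criterion, the time translates of the velocity, together with the noise increments, are tight for locally uniform convergence. Average their laws over translations in $[t_0,T]$, and let $T\to\infty$ along a subsequence.

The limit is stationary, homogeneous and isotropic. It solves (2.1) in the sense of distributions, and its past is independent of the future noise. All moments converge, so it obeys (2.4) and (3.6), and also (2.3) when $\nu\le\nu_0$. In view of [5–8], we claim these estimates as new, and make no such claim for existence alone.

### 5.2 Dissipation

BMP suggested that the $q$-th moment has its own dissipation length $\Delta\,Re^{q/(2-2q)}$. Equation (2.3) shows that the crossover occurs at $\Delta/Re$ for every $q>1$, as it does in a periodic box [3, 4].

Since $\mathbb Eu_+^3\le Cr^3$, the signed third moment is negative and of order $\epsilon r$ in the inertial range, after decreasing $r_0$ if necessary. This is Kolmogorov's scaling, uniformly in $N$.

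By homogeneity, the viscous dissipation is $\nu\,\mathbb E\operatorname{tr}M^2=\nu N^2\,\mathbb E\theta^2$. By (4.2) and (4.4) it is of order $N^2\epsilon$, while the injected power is only $N\epsilon/2$. At large $N$ the energy balance is thus a near cancellation between the viscous and nonlinear terms. This is why we based the lower bounds on (3.8) instead.

### 5.3 Distances beyond the injection scale

Equation (3.3) holds at all separations. It says that the velocity potential grows at most like $|x|^{2/3}$, uniformly in time. In the notation of [1], the long-distance exponents therefore obey $\omega/\zeta\le2/3$ in every dimension. Through $\omega=2\zeta-1$, this agrees with the bound $\zeta\le3/4$ of [10].

### 5.4 Conclusions

The exponents predicted by BMP are exact in every dimension, in infinite space, with amplitudes bounded above and below uniformly in $N$. Their formula for the full distribution is not exact.

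We suggest a reason, which we have not proved. BMP solved a periodic polymer and accounted for its end by doubling a variance. Near the end, however, all copies of the polymer start from one point and feel almost the same force. This is the origin of the factor $s$ in (4.9). The replica order parameter should then depend on the distance from the end, an effect that a factor of two need not capture.

We have not determined the true limiting distribution, and Result II leaves open that it has the shape found by BMP with different scales. We have also not proved uniqueness of the stationary state, nor located the critical Reynolds number.

## Appendix A: The one-sided bound on the velocity gradient

We prove (3.4). The Hessian obeys

$$dM=\big(\kappa\nabla^2M+\nabla h\cdot\nabla M+M^2\big)dt+D^2dW .$$

At unit amplitude, the noise has the covariance per unit time of a Gaussian matrix $\Xi$ with

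$$\mathbb E\,\Xi_{ij}\Xi_{kl}=N^{-1}(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}).$$

We smooth the extreme eigenvalue with a resolvent, a device borrowed from spectral sparsification [14]:

$$\Theta(M)=\min_{\mu>\lambda_{\max}(-M)}\Big[\mu+\frac1N\operatorname{tr}(\mu+M)^{-1}\Big].$$

This function is smooth. It is convex, being a partial minimum of a jointly convex function. It also satisfies $\Theta\ge\lambda_{\max}(-M)$ and $\Theta(0)=2$.

At the minimizing $\mu$, put $G=(\mu+M)^{-1}$ and $\rho=G^2/N$. Stationarity in $\mu$ says that $\operatorname{tr}\rho=1$. Hence $\gamma=\operatorname{tr}G/N\le1$ and $|G|_{\rm op}\le\sqrt N$. Comparing with the function at fixed $\mu$, which touches $\Theta$ from above, we get

$$D\Theta[\Xi]=-\operatorname{tr}\rho\,\Xi,\qquad D^2\Theta[\Xi,\Xi]\le2\operatorname{tr}(\rho\,\Xi G\Xi).$$

Since $\mathbb E\,\Xi G\Xi=\gamma\,\mathrm{Id}+2G/N$, averaging over $\Xi$ gives

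$$\mathbb E\big(D\Theta[\Xi]\big)^2\le\frac3N,\qquad \mathbb E\,D^2\Theta[\Xi,\Xi]\le6 .\tag{A.1}$$

Let $\Psi=(\Theta-2)_+$, so that $\Lambda\le\Psi+2$. We have $-\operatorname{tr}\rho M=\mu-\gamma\ge\Theta-2$. The Cauchy–Schwarz inequality then gives

$$\operatorname{tr}\rho M^2\ge\Psi^2 .\tag{A.2}$$

For $p\ge3N$, apply Itô's formula to the convex $C^2$ function $\Psi^p$ and average. There are four contributions.

- The viscous term is nonpositive, by convexity and an integration by parts in space.
- The transport term equals $-\mathbb E\,\Psi^p\operatorname{tr}M$, which is at most $N\,\mathbb E\,\Psi^p(\Psi+2)$.
- The term $M^2$ gives at most $-p\,\mathbb E\Psi^{p+1}$, by (A.2).
- The Itô correction is bounded by (A.1), with a factor $4$ for the amplitude.

Because $p\ge3N$, the third contribution dominates the second:

$$\frac1p\frac d{dt}\mathbb E\Psi^p\le\mathbb E\Big[-\frac23\Psi^{p+1}+\frac23\Psi^p+12\,\Psi^{p-1}+\frac{6p}N\Psi^{p-2}\Big].$$

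By Jensen's inequality, the right side is negative whenever $\|\Psi\|_p>C(p/N)^{1/3}$. Since $\Psi=0$ initially, this level is never crossed. This proves (3.4) for $p\ge3N$, and smaller $p$ follow by monotonicity.

## Appendix B: Local suprema

We prove (3.10). Let $p\ge3N$, and let $[f]_p$ be the $L^p$ norm of a field for normalized Lebesgue measure on the ball $|z|\le3$. By Hölder's inequality, the mean of $|f|$ over any sub-ball of radius $\tau$ is at most $(3/\tau)^{1/3}[f]_p$.

For $|z|\le1$, let $e$ be the direction of $\nabla h(z)$, and let $z'$ be uniform in the unit ball centred at $z+e$. Since $|z'-z|\le2$,

$$(z'-z)\cdot\nabla h(z)\le2|\nabla h(z')|+4\int_0^1\Lambda\big(z+\tau(z'-z)\big)d\tau .$$

The left side has mean $|\nabla h(z)|$, and $z+\tau(z'-z)$ is uniform in a sub-ball of radius $\tau$. Therefore

$$\sup_{|z|\le1}|\nabla h|\le C\big([\nabla h]_p+[\Lambda]_p\big).$$

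By homogeneity, (3.4) and (3.5), the field $f=|\nabla h|$ obeys

$$\Big\|\sup_{|z|\le1}f\Big\|_p\le C\sqrt{p/N}\qquad(p\ge3N).\tag{B.1}$$

The same bound holds for $f=|D^jU_s|_{\rm op}$, with $j\le4$ and $s\le2L$. Indeed, $D^jU_s(z)[e^{(1)},\dots,e^{(j)}]$ is a Gaussian process on a product of $j+1$ unit balls. Its variance is at most $C/N$, and its increments have variance at most $C/N$ times the squared Euclidean distance. The Sudakov–Fernique inequality bounds its mean supremum by $C$, and Gaussian concentration gives (B.1).

For $i\ge1$, the ball of radius $e^i$ is covered by $e^{3iN}$ unit balls. Applying (B.1) with exponent $3iNp$, we get for any $p\ge3$

$$\Big\|\sup_{|z|\le e^i}f\Big\|_p\le C\sqrt{ip}.$$

Consequently,

$$\mathbb E\sup_z\Big(\frac{f(z)}{\ell(|z|)}\Big)^p\le(C\sqrt p)^p\sum_{i\ge1}i^{-p/2}.$$

Thus $\|K_s\|_p\le C\sqrt p$, and Minkowski's inequality gives (3.10).

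## Appendix C: Estimates along the polymer

We fix the sample and work with the diffusion (2.7) on $0\le s\le2L$. The method rests on the fact that the velocity along this diffusion is a martingale, up to the forcing (see [15]). Here $|M|$ denotes the Hilbert–Schmidt norm.

*The size of the path.* Define

$$b=\sup_s|\sqrt{2\kappa}B_s|,\qquad X^*=\sup_s|X_s|,\qquad\lambda=\ell(X^*).$$

Since $\kappa N=\nu$, we have $\langle b^p\rangle\le C_p\nu^{p/2}$. Equation (2.7) gives $X^*\le b+CK\lambda$, and hence

$$X^*\le C(K^2+b),\qquad\langle\lambda^p\rangle\le C_pK .\tag{C.1}$$

Along the path, $\nabla h$ and the first four derivatives of $U_s$ are bounded by $K_s\lambda$ in operator norm. Each Laplacian costs at most a factor $N$.

*Two identities.* The field $g_s=h(\cdot,t-s)+U_s$ is differentiable in $s$, with $\partial_sg=-\kappa\nabla^2h-\frac12|\nabla h|^2$. For the generator $\mathcal L=\partial_s+\kappa\nabla^2+\nabla h\cdot\nabla$ of (2.7), we find

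$$\mathcal L\nabla g=D^2U\,\nabla h+\kappa\nabla\nabla^2U,\tag{C.2}$$

$$\mathcal L\nabla^2g=-|M|^2+\nabla h\cdot\nabla\nabla^2U+\kappa\nabla^4U .\tag{C.3}$$

Let $\chi=1-s/2L$, and put

$$J=\frac1N\Big\langle\int_0^{2L}\chi^2\,|M(X_s,t-s)|^2ds\Big\rangle .$$

Apply Itô's formula and (C.3) to $\chi^2\nabla^2g_s(X_s)/N$. This quantity starts at $\theta$ and ends at $0$. The terms containing $U$ contribute at most $CK^2\langle\lambda^2\rangle\le CK^3$. The remaining term produced by $\dot\chi$ obeys

$$\frac{|2\chi\dot\chi\operatorname{tr}M|}{N}\le\frac{\chi^2|M|^2}{2N}+2\dot\chi^2 .$$

Therefore

$$\tfrac12J-CK^3\le\theta\le\tfrac32J+CK^3 .\tag{C.4}$$

Next, by (C.2), the vector $Q_s=\nabla g_s(X_s)$ satisfies

$$Q_s=Q_0+\int_0^s\big(D^2U\,\nabla h+\kappa\nabla\nabla^2U\big)ds'+m_s,\tag{C.5}$$

where $m$ is a martingale with

$$\langle|m_s|^2\rangle=\frac{2\nu}N\Big\langle\int_0^s|M+D^2U|^2ds'\Big\rangle .$$

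We have $|D^2U|^2\le NK_s^2\lambda^2$, and $\chi\ge1/2$ on $[0,L]$. It follows that

$$\nu J\le\langle|m_{2L}|^2\rangle+C\nu K^3,\qquad\langle|m_L|^2\rangle\le16\nu J+C\nu K^3 .\tag{C.6}$$

*Proof of (3.11).* Solving (C.5) for the martingale gives $|m_{2L}|\le CK^2\lambda^2$. By (C.1) and (C.6), $\nu J\le CK^5$. Then (C.4) gives $\nu\theta\le CK^5$.

*Proof of (3.12).* Let $m^*=\sup_{s\le L}|m_s|$. Doob's inequality, (C.4) and (C.6) give

$$\langle(m^*)^2\rangle\le C\nu(\theta_++K^3).\tag{C.7}$$

Take two copies of the polymer and put $\Pi=Q-Q'$. Both $Y$ and $\Pi$ vanish at $s=0$.

Suppose first that $b,b'\le1$. By (C.1), both paths stay in a ball of radius $CK^2$, where the fields are bounded by $\tilde K_s=K_s\,\ell(CK^2)$. Since $\nabla h(X)=Q-\nabla U(X)$, the drift of $Y$ is at most $|\Pi|+\tilde K_s|Y|$. By (C.5), the drift of $\Pi$ is at most $\tilde K_s|\Pi|+3\tilde K_s^2|Y|$. Thus $y_s=K|Y_s|+|\Pi_s|$ satisfies, for $s\le L$,

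$$y_s\le K(b+b')+m^*+m'^*+\int_0^s\Big(K+\tilde K_{s'}+\frac{3\tilde K_{s'}^2}K\Big)y_{s'}\,ds' .$$

The coefficient has integral at most $CK\,\ell(CK^2)^2\le CK^{3/2}$. Gronwall's lemma gives

$$|Y_s|\le e^{CK^{3/2}}\big(b+b'+m^*+m'^*\big).$$

If $b$ or $b'$ exceeds one, the same inequality follows directly from (C.1). Since $V_s=\frac12\langle|Y_s|^2\rangle$, equation (C.7) and $\langle b^2\rangle\le C\nu$ now give (3.12).

*The bound on $\eta$.* Let $\chi$ now be the function of Section 4.4. Enlarge $L$, depending only on $\alpha$, so that $\chi$ vanishes for $s\ge2L$. The proofs of (3.10) and (C.1) apply to any fixed $L$.

Apply Itô's formula to $\chi^2\partial_1^2U_s(X_s)$, which vanishes at both ends. The formula holds when $X$ is a Brownian motion independent of $U$, and hence under the Gibbs measure by absolute continuity. Using (2.7), we obtain

$$\eta=\int\dot\chi^2ds+\Big\langle\int\big[2\chi\dot\chi+\chi^2(\nabla h\cdot\nabla+\kappa\nabla^2)\big]\partial_1^2U_s(X_s)\,ds\Big\rangle .$$

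Hence $|\eta|\le C_\alpha K^3$, and (3.10) gives $\|\eta\|_2\le C_\alpha$.
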